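\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\cT}{\mathcal T}
\DeclareMathOperator{\sys}{sys}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\arsinh}{arsinh}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\capv}{cap}

\title{Systole and volume growth of cusped hyperbolic manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 57K32; Secondary 53C23, 30F40}
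\keywords{Hyperbolic manifolds, systole, maximal cusps, parabolic isometries, figure-eight knot}

\begin{document}

\begin{abstract}
We prove a sharp upper bound on $\cosh^2(\frac12\sys)/\vol$ for orientable cusped hyperbolic $3$-manifolds. The maximum is attained only by the figure-eight knot complement, and the next value only by its sister. This squares the left-hand side of the optimal inequalities of Gendulphe and Sabourau. It also gives $\sys<\log\vol+0.86$, where the best known bound, due to Lakeland and Leininger, grew like $\frac43\log\vol$.

In the second part, we show that in every dimension $n\geq3$ a cusped hyperbolic manifold of large systole has asymptotically at least the volume of a ball of radius $\frac12\sys$. Hence $\sys\leq\frac{2}{n-1}\log\vol+c_n$, as for closed manifolds.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{systole} $\sys(M)$ of a hyperbolic manifold $M$ is the least length of a closed geodesic. When $M$ is closed, balls of radius $\frac12\sys(M)$ are embedded, so the volume grows exponentially with the systole. This argument breaks down when $M$ is \emph{cusped}, that is, complete, noncompact and of finite volume, because parabolic isometries make such balls overlap themselves. The purpose of this article is to recover the same rate of growth for cusped manifolds, with sharp constants in dimension~$3$.

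\medskip

Denote by $V=1.01494...$ the volume of the regular ideal tetrahedron. Gendulphe~\cite{gen} found the maximum of $\cosh(\frac12\sys)/\vol$ over cusped hyperbolic $3$-manifolds; it is attained by the Gieseking manifold. In the orientable case, Sabourau~\cite[Theorem~1.1]{sab} proved that
\begin{equation}\label{eq:sab}
\cosh\!\left(\tfrac12\sys(M)\right)\leq\frac{1+\sqrt{13}}{8V}\vol(M),
\end{equation}
with equality only for the figure-eight knot complement, and that its sister realizes the next value of the ratio. For large volume, these inequalities give $\sys\lesssim2\log\vol$. In that range, the best result so far is the bound
\begin{equation}\label{eq:LL}
\sys(M)\leq\max\left\{7.35534...,\ \log\left(2\left(\tfrac{\sqrt3}{2V}\vol(M)\right)^{4/3}+8\right)\right\}
\end{equation}
of Lakeland and Leininger~\cite{LL}.

\medskip

Our main result improves both \eqref{eq:sab} and \eqref{eq:LL}.

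\begin{theorem}\label{theo:main}
Let $M$ be an orientable cusped hyperbolic $3$-manifold. Then
\[
\cosh^2\!\left(\tfrac12\sys(M)\right)\leq\frac{7+\sqrt{13}}{16V}\vol(M),
\]
and equality holds exactly when $M$ is the figure-eight knot complement. The constant is $0.65308...$

For every other such manifold,
\[
\cosh^2\!\left(\tfrac12\sys(M)\right)\leq\frac{5+\sqrt{21}}{16V}\vol(M),
\]
and equality holds exactly when $M$ is the sister of the figure-eight knot complement. The constant is $0.59009...$
\end{theorem}

Since $\vol(M)\geq2V$ by~\cite{CM}, taking square roots gives back the two inequalities of \cite[Theorem~1.1]{sab}. Gendulphe's inequality can be squared in the same way; see Corollary~\ref{coro:gieseking}. The exponent $2$ is the largest integer for which the figure-eight knot complement is extremal; see Section~\ref{sec:opt}.

\begin{corollary}\label{coro:log}
Every orientable cusped hyperbolic $3$-manifold satisfies
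\[
\sys(M)<\log\vol(M)+0.86.
\]
If $N$ is a closed orientable hyperbolic $3$-manifold and $L\subset N$ is a hyperbolic link, then
\[
\sys(N\setminus L)\leq2\log\left(1.54\sqrt{\vol(N)}+40\right).
\]
\end{corollary}

The first bound is smaller than~\eqref{eq:LL} for every volume. The second lowers the growth rate in the main theorem of~\cite{LL} from $\frac43\log\vol(N)$ to $\log\vol(N)$. Lakeland and Leininger exhibit congruence covers with $\sys\geq\frac23\log\vol-O(1)$ and ask whether a coefficient in $(\frac23,\frac43]$ can occur. The answer is therefore negative on $(1,\frac43]$.

\medskip

The proof of Theorem~\ref{theo:main} starts, as in \cite{AR,gen,LL,sab}, from the isometries which identify two tangent horoballs of a maximal cusp, and from the product of two parabolics considered by Adams and Reid~\cite{AR}. We use the fact that the traces must avoid an ellipse, which constrains the direction of a short cusp translation as well as its length. Cusp areas alone only give the coefficient $\frac43$, because the cusp torus may be long and thin. In that case we place a ball of radius $\frac12\sys(M)$ at a height where only the stabilizer of the cusp can make it overlap itself.

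\medskip

In dimension $n\geq4$, Gendulphe~\cite{gen} bounded $\cosh(\frac12\sys)$ linearly by the volume, so that $\sys\lesssim2\log\vol$. Our second result shows that cusps cost asymptotically nothing in the ball argument. Let $B^n(R)$ be a ball of radius $R$ in $\HH^n$.

\begin{theorem}\label{theo:n}
For every $n\geq3$, there is a constant $K_n$ such that every cusped hyperbolic $n$-manifold $M$ of systole $\ell\geq1$ satisfies
\[
\vol(M)\geq\left(1-K_n\,\ell^2e^{-(n-1)\ell/4}\right)\vol B^n(\ell/2).
\]
In particular, $\sys(M)\leq\frac{2}{n-1}\log\vol(M)+c_n$ for a constant $c_n$. For $n=3$, we have $e^{\sys(M)}\leq(\frac2\pi+o(1))\vol(M)$ as $\vol(M)\to\infty$.
\end{theorem}

We know of no smaller coefficient than $\frac{2}{n-1}$ even for closed manifolds of dimension $n\geq3$; see~\cite{BMP} for trace formula bounds on closed $3$-manifolds.

\medskip

Two problems are not settled here. The optimal coefficient of $\log\vol$ in dimension $3$ is only located in $[\frac23,1]$. The optimal additive constant in the first bound of Corollary~\ref{coro:log} is only located in $[0.379,0.86]$. In Section~\ref{sec:opt}, we show that the value given by the figure-eight knot complement works with at most finitely many exceptions.

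\section{Preliminaries}

In this section and the next one, $M$ is an orientable cusped hyperbolic $3$-manifold and $\Gamma$ is the full preimage of its holonomy group in ${\rm SL}(2,\C)$. Points of $\HH^3$ are written $(\zeta,h)\in\C\times(0,\infty)$. We denote by $c(g)$ the lower-left entry of a matrix $g$, and by $\tau_\lambda$ the translation $\zeta\mapsto\zeta+\lambda$. Set
\[
\ell=\sys(M),\qquad a=2\cosh\tfrac\ell2,\qquad b=2\sinh\tfrac\ell2,\qquad\mu=\frac{b^2}{a}=a-\frac4a.
\]

\subsection{Traces}
A loxodromic element of trace $t$ and translation length $l$ satisfies $|t-2|+|t+2|=4\cosh\frac l2$; see~\cite[Lemma~5.1]{gen}. Consider the open ellipse
\[
E=\{t : |t-2|+|t+2|<2a\}=\left\{t:\frac{(\re t)^2}{a^2}+\frac{(\im t)^2}{b^2}<1\right\}.
\]
Since $\Gamma$ has no elliptic element,
\begin{equation}\label{eq:E}
\text{the only traces of elements of $\Gamma$ lying in $E$ are $\pm2$.}
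\end{equation}
This remains true if $a$ is replaced by a smaller number greater than $2$, and $b$ is changed accordingly so that $b^2=a^2-4$.

\subsection{Horoballs and cusps}
Parabolic elements are always taken with trace~$2$. If such an element $P$ fixes $\xi\in\C$ and $c=c(P)$, then
\[
P=\begin{pmatrix}1+c\xi&-c\xi^2\\ c&1-c\xi\end{pmatrix}.
\]
It acts on the horosphere of Euclidean diameter $D$ centered at $\xi$ as a translation of length $|c|D$. Hence
\begin{equation}\label{eq:disp}
2\sinh\tfrac12d(p,Pp)\geq|c|\,h\qquad\text{for }p=(\zeta,h).
\end{equation}

The \emph{waist size} of a horoball centered at a parabolic fixed point, or of the cusp it covers, is the shortest length of a nontrivial translation of its boundary by an element of $\Gamma$. By Minkowski's inequality, a planar lattice with shortest vector of length $w$ has coarea at least $\frac{\sqrt3}{2}w^2$. A cusp $C$ has volume $\frac12\area(\partial C)$. For embedded cusps $C_i$ with disjoint interiors, B\"or\"oczky's density theorem gives
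\begin{equation}\label{eq:density}
\vol(M)\geq\frac{V}{\sqrt3}\sum_i\area(\partial C_i);
\end{equation}
see \cite{boro,mey,adams88}.

\subsection{Pairs of parabolic isometries}
For parabolics $P,Q\in\Gamma$ with distinct fixed points $\xi_P,\xi_Q$, put $z(P,Q)=\tr(PQ)-2$. Direct computation gives
\begin{equation}\label{eq:z}
z(\tau_\lambda,Q)=\lambda\,c(Q),\qquad z(P,Q)=-c(P)c(Q)(\xi_P-\xi_Q)^2,
\end{equation}
the second formula being for finite fixed points. The first formula shows that $z(P,Q)\neq0$ and $\tr(P^{-1}Q)=2-z(P,Q)$. It also shows that two horoballs whose boundaries are translated by $P$ and $Q$ through lengths $w$ and $w'$ have disjoint interiors if and only if $ww'\leq|z(P,Q)|$.

Define $m=\min\{\mu,4\}$ if $a\leq6$, and $m=\mu$ if $a>6$.

\begin{lemma}\label{lem:pair}
Let $z=z(P,Q)$. Either $z=\pm4$ and $a\leq6$, or
\begin{equation}\label{eq:pair}
a|z|-2|\re z|\geq b^2.
\end{equation}
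In particular, $|z|\geq m$, and $|z|\geq\mu$ unless $z=\pm4$.
\end{lemma}

\begin{proof}
Both $2+z$ and $2-z$ are traces. If $z=\pm4$, then $6$ is a trace, so $a\leq6$. Otherwise, \eqref{eq:E} gives $|z\pm4|\geq2a-|z|$ for both signs. If $|z|\leq2a$, squaring yields~\eqref{eq:pair}. If $|z|>2a$, the left-hand side of~\eqref{eq:pair} exceeds $2a(a-2)\geq b^2$.
\end{proof}

\begin{lemma}\label{lem:comm}
Let $z=z(P,Q)$ and $r=|z|$. If $r<2$, then
\begin{equation}\label{eq:comm}
(a-2)r^2+4(\re z)^2\geq b^2.
\end{equation}
Moreover, $r>1.639$ if $a\geq2.69$, and $r>1.65$ if $a\geq2.7$.
\end{lemma}

\begin{proof}
We have $z(P,QPQ^{-1})=-z^2$ and $|\re z^2|\geq r^2-2(\re z)^2$. So \eqref{eq:comm} follows from~\eqref{eq:pair} applied to $-z^2$. Applying \eqref{eq:pair} to $z$ as well, we get $ar\geq b^2$ and
\[
(a-2)r^2+(ar-b^2)^2\geq b^2.
\]
The left-hand side is increasing for $r\geq b^2/a$. For $(a,r)=(2.69,1.639)$, it is less than $3.23<b^2=3.2361$. For $(a,r)=(2.7,1.65)$, it is less than $3.27<b^2=3.29$. The remark after~\eqref{eq:E} allows us to use these values of~$a$.
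\end{proof}

\subsection{An embedded part of a ball}
Put $R=\ell/2$ and $\eta(\nu)=\arsinh\frac\nu2$, so that $\tanh\eta(\nu)=\nu/\sqrt{4+\nu^2}$. A plane at distance $\eta=\eta(\nu)\leq R$ from the center of a ball of radius $R$ cuts off a cap of volume
\[
\capv(\nu)=\pi\int_\eta^R\left(\frac{\cosh^2R}{\cosh^2s}-1\right)ds=\frac{\pi a^2}{4}(\tanh R-\tanh\eta)-\pi(R-\eta).
\]
We set $\capv(\nu)=0$ if $\eta(\nu)>R$. This volume is nonincreasing in $\nu$ and nondecreasing in $R$.

\begin{proposition}\label{prop:ball}
Suppose that the stabilizer of $\infty$ acts by a lattice $\Lambda$ of coarea $A$. Let $u\in\Lambda$ be primitive and let $\nu=m/b$. Then
\[
\vol(M)\geq\frac{\pi a^2}{2}\tanh\eta(\nu)-2\pi\eta(\nu)-2\capv\!\left(\frac{\nu A}{|u|^2}\right).
\]
\end{proposition}

\begin{proof}
Let $p=(0,|u|/\nu)$ and let $g\in\Gamma$ be an element which does not fix $\infty$. If $g$ is loxodromic, then $d(p,gp)\geq\ell$. If $g$ is parabolic, then $|c(g)u|\geq m$ by Lemma~\ref{lem:pair}, and \eqref{eq:disp} again gives $d(p,gp)\geq\ell$. So $g$ moves the open ball $B(p,R)$ off itself.

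Take the open rectangle centered at $0$ with one side of length $|u|$ parallel to $u$, and the other of length $A/|u|$. It is disjoint from its other $\Lambda$-translates. Therefore, the part of $B(p,R)$ lying above it embeds in $M$. This part is obtained by removing four caps, and its volume is at least
\[
\vol B(p,R)-2\capv(\nu)-2\capv(\nu A/|u|^2).
\]
We conclude using $\vol B(p,R)=2\capv(0)$ and $\nu\leq b$.
\end{proof}

\section{Systole of orientable cusped hyperbolic $3$-manifolds}

The main step towards Theorem~\ref{theo:main} is the following estimate, which uses no classification result.

\begin{theorem}\label{theo:core}
If $a\geq2.69$, then $\vol(M)>0.4237\,a^2$.
\end{theorem}

By~\eqref{eq:density}, it is enough to find embedded cusps with disjoint interiors such that
\begin{equation}\label{eq:goal}
\sum_i\area(\partial C_i)>0.7231\,a^2.
\end{equation}
We do so in most cases, and estimate the volume directly in the others.

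\subsection{The Adams--Reid isometries}
Every end of $M$ has a maximal embedded cusp. Among these, choose a cusp $C$ of least waist size. Conjugate $\Gamma$ so that $C$ is covered by $\{h>1\}$. Let $\Lambda$ be the lattice of translations in $\Gamma$, and let $A=\area(\partial C)$ be its coarea. Then $|c(g)|\geq1$ for every $g$ not fixing $\infty$, with equality for some $g$. After a further conjugation by a rotation and a translation, there is a coset $\cT$ of $\Lambda$ in $\C$ such that
\[
X_t=\begin{pmatrix}t&-1\\1&0\end{pmatrix}\in\Gamma\qquad\text{for every }t\in\cT.
\]
For $u\in\Lambda\setminus\{0\}$, the group $\Gamma$ also contains
\[
Y_u=X_t^{-1}\tau_{-u}X_t=\begin{pmatrix}1&0\\u&1\end{pmatrix},\qquad\text{and}\qquad z(\tau_u,Y_u)=u^2.
\]
Either all the $X_t$ are loxodromic, or $\cT$ contains $2$ or $-2$.

\subsection{Loxodromic case}
Assume that $\pm2\notin\cT$, so that $\cT\cap E=\emptyset$. Let $\|\cdot\|$ be the Euclidean norm on $\C$ with open unit ball $E$, and let $u$ be a shortest nonzero vector of $\Lambda$ for this norm. Write
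\[
\sigma=\|u\|^2,\qquad z=u^2=x+iy,\qquad r=|z|.
\]
Then
\begin{equation}\label{eq:q}
q:=a^2b^2\sigma=(a^2-2)r-2x.
\end{equation}
If $z\neq\pm4$, then $2x\leq ar-b^2$ and $r\geq\mu$ by Lemma~\ref{lem:pair}. Hence
\begin{equation}\label{eq:sigma}
\sigma\geq\frac{(a+1)r+a+2}{a^2(a+2)}\geq\frac{a^2-2}{a^3}\quad\text{if }z\neq\pm4,\qquad\sigma\geq\frac4{a^2}\quad\text{if }z=\pm4.
\end{equation}

\begin{lemma}\label{lem:rows}
If $\sigma\leq2$, then $A^2\geq a^2b^2\sigma(4-\sigma)$. If $\sigma\geq2$, then $A^2\geq3a^2b^2$. Consequently, whenever $0<\sigma_0\leq\min\{\sigma,1\}$,
\begin{equation}\label{eq:rows}
\frac{A^2}{a^4}\geq\left(1-\frac4{a^2}\right)\sigma_0(4-\sigma_0).
\end{equation}
\end{lemma}

\begin{proof}
We measure with $\|\cdot\|$, for which $\Lambda$ has coarea $A/ab$. The second assertion is Minkowski's inequality. For the first, note that $\cT$ is a union of cosets of $\Z u$, which we call rows. They lie on parallel lines spaced by $A/\sqrt q$. Each row has a point within $\frac12\sqrt\sigma$ of the projection of $0$ to its line, and this point has norm at least $1$. So every line is at distance at least $\sqrt{1-\sigma/4}$ from $0$. Considering the two lines adjacent to $0$, we get $A/\sqrt q\geq\sqrt{4-\sigma}$.
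\end{proof}

For $a$ close to $2.69$, this bound just misses~\eqref{eq:goal}. The next lemma rules out the nearly extremal lattices by means of a longer word.

\begin{lemma}\label{lem:window}
If $a\geq2.69$, then $A>5.272$.
\end{lemma}

\begin{proof}
Throughout this proof, we replace $a$ by $2.69$, and redefine $b$, $E$, $\|\cdot\|$ and $u$ accordingly. Thus $b^2=3.2361$. Suppose that $A\leq5.272$.

Lemma~\ref{lem:rows} gives $\sigma<0.3228$, so $q<7.56$. By~\eqref{eq:sigma}, we have $z\neq\pm4$ and $q\geq0.69\,(3.69r+4.69)$. Together with Lemma~\ref{lem:comm}, this yields
\[
1.639<r<1.7,\qquad2.72<\sqrt q<2.75.
\]
By \eqref{eq:q} and~\eqref{eq:pair},
\[
0<2.618r-3.78\leq x\leq1.345r-1.618.
\]
Passing to the complex conjugate of $\Gamma$ if necessary, we may assume $y\geq0$. The last inequalities, the relation $y^2=r^2-x^2$ and \eqref{eq:comm} give
\[
0.557\leq x\leq0.669,\qquad1.53\leq y\leq1.563.
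\]

The vector $u^\perp=(-a^2\im u+ib^2\re u)/\sqrt q$ is a unit vector orthogonal to $u$ for $\|\cdot\|$. Its complex product with $u$ is $uu^\perp=\omega/\sqrt q$, where
\[
\omega=-(a^2-2)y+i\left((a^2-2)x-2r\right)\in[-8.19,-8.01]+i[-0.49,0.11].
\]
Choose points
\[
t=d_1u^\perp+\beta_1u,\qquad t'=-d_2u^\perp+\beta_2u
\]
in the two rows of $\cT$ adjacent to $0$, with $d_j>0$ and $\beta_j\in[0,1)$. We have $d_j\geq\sqrt{1-\sigma/4}>0.9587$ and $d_1+d_2=A/\sqrt q<1.9383$. Hence $d_j<0.98$ and $0.348\leq d_j/\sqrt q\leq0.361$. Since $t$, $t-u$, $t'$ and $t'-u$ have norm at least $1$, both $\beta_j^2\sigma$ and $(1-\beta_j)^2\sigma$ are at least $1-0.98^2$. Thus $0.35\leq\beta_j\leq0.65$. It follows that
\begin{align*}
2+ut&=2+\frac{d_1\omega}{\sqrt q}+\beta_1z\in[-0.77,-0.35]+i[0.35,1.06],\\
2-ut'&=2+\frac{d_2\omega}{\sqrt q}-\beta_2z\in[-1.40,-0.98]+i[-1.20,-0.49].
\end{align*}
Multiplying matrices, we find
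\[
\tr\left(Y_uX_t\tau_{-u}X_{t'}^{-1}\right)=(2+ut)(2-ut')-2\in[-1.49,0.35]+i[-1.32,0.59].
\]
This rectangle lies in $E$, since $1.49^2/a^2+1.32^2/b^2<0.85$, and it does not contain $\pm2$. This contradicts~\eqref{eq:E}.
\end{proof}

\begin{proposition}\label{prop:lox}
Theorem~\ref{theo:core} holds in the loxodromic case.
\end{proposition}

\begin{proof}
If $a\leq2.7$, then \eqref{eq:goal} follows from Lemma~\ref{lem:window}. Assume $a\geq2.7$, and note that $A^2/a^4>0.523$ implies~\eqref{eq:goal}. In Cases 1 to 3, the lower bound on $A^2/a^4$ is first increasing and then decreasing in $a$, so it is enough to evaluate it at the endpoints.

\medskip
\emph{Case 1: $z\neq\pm4$ and $2.7\leq a\leq3$.}
Here $r>1.65$ by Lemma~\ref{lem:comm}. By~\eqref{eq:sigma}, we can take $\sigma_0=\frac{2.65a+3.65}{a^2(a+2)}\leq0.316$ in~\eqref{eq:rows}. This gives
\[
\frac{A^2}{a^4}\geq3.684\,\frac{(a-2)(2.65a+3.65)}{a^4}\geq3.684\times0.1423>0.523.
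\]

\emph{Case 2: $z\neq\pm4$ and $3\leq a\leq6$.}
With $\sigma_0=(a^2-2)/a^3\leq0.26$, we get
\[
\frac{A^2}{a^4}\geq3.74\,\frac{(a^2-2)(a^2-4)}{a^5}\geq3.74\times0.1399>0.523.
\]

\emph{Case 3: $z=\pm4$ and $2.7\leq a\leq4.9$.}
With $\sigma_0=4/a^2$, we get
\[
\frac{A^2}{a^4}\geq\frac{16(a^2-1)(a^2-4)}{a^6}>0.53.
\]

\emph{Case 4: $z=\pm4$ and $4.9\leq a\leq6$.}
The same choice of $\sigma_0$ gives $A\geq4b\sqrt{1-a^{-2}}$. Apply Proposition~\ref{prop:ball}, where $|u|=2$, $m=4$ and $\nu=4/b$. We have $\tanh\eta(\nu)=2/a$ and $\nu A/|u|^2>3.9$. Moreover, $\capv(3.9)$ is at most its value for $a=6$, which is less than $0.425$. Hence
\[
\vol(M)\geq\pi a-2\pi\artanh\frac2a-0.85.
\]
The right-hand side is concave in $a$. It exceeds $11.8$ at $a=4.9$ and $15.8$ at $a=6$, where $0.4237a^2$ is less than $10.2$ and $15.3$ respectively.

\medskip
\emph{Case 5: $a>6$.}
We may assume $A^2/a^4\leq0.523$. Since $b^2/a^2>\frac89$, Lemma~\ref{lem:rows} forces $\sigma<0.153$. Apply Proposition~\ref{prop:ball}, where now $\nu=b/a$. As $|u|^2\leq a^2\sigma$, we have
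\[
\frac{\nu A}{|u|^2}\geq\frac{b^2}{a^2}\sqrt{\frac{4-\sigma}{\sigma}}>4.45,\qquad\capv(4.45)\leq\frac{\pi a^2}{4}\times0.088.
\]
Also, $\tanh\eta(\nu)>0.426$ and $\eta(\nu)<0.482$. Therefore
\[
\vol(M)\geq\frac{\pi a^2}{2}(0.426-0.088)-3.03>0.44\,a^2.\qedhere
\]
\end{proof}

\subsection{Parabolic case}
Assume that $a\geq2.69$ and that $\cT$ contains $2$ or $-2$. Then $X_2$ or $-X_{-2}^{-1}$ is a parabolic element $P\in\Gamma$ with $c(P)=1$. After a conjugation by a translation, we may assume that $P=X_2$, which fixes the point $1$. Since $z(\tau_\lambda,P)=\lambda$, Lemma~\ref{lem:pair} applies to every nonzero $\lambda\in\Lambda$. In particular, the waist size of $C$ is at least $m>1$.

We record three facts; the last one goes back to~\cite[Proposition~5.4]{gen}.
\begin{enumerate}
\item The cusps of waist size $1$ are embedded and pairwise disjoint, since $m>1$.
\item A horoball of waist size $w$ centered at a finite point has diameter at most $w$, since $|c(g)|\geq1$. So the cusps of waist size $1$ in the other ends do not meet the open cusp $C$.
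\item The point $1$ does not belong to the end of $C$. Otherwise, the horoball covering $C$ there would have diameter at most $1$, and $P$ would translate its boundary by at most $1$.
\end{enumerate}
Let $C'$ be the cusp of waist size $1$ in the end corresponding to the point $1$. Its boundary has area at least $\frac{\sqrt3}{2}$.

\begin{proposition}\label{prop:par1}
Theorem~\ref{theo:core} holds in the parabolic case if $4\notin\Lambda$.
\end{proposition}

\begin{proof}
Every nonzero $\lambda=|\lambda|e^{i\varphi}\in\Lambda$ satisfies~\eqref{eq:pair}. Thus
\[
\frac{(\re\lambda)^2}{(a+2)^2}+\frac{(\im\lambda)^2}{\mu^2}=\frac{|\lambda|^2}{b^4}\left(a^2-(4a-4)\cos^2\varphi\right)\geq\frac{|\lambda|^2}{b^4}\left(a-2|\cos\varphi|\right)^2\geq1.
\]
Minkowski's inequality for this quadratic form gives $A\geq\frac{\sqrt3}{2}(a+2)\mu$. Hence
\[
A+\area(\partial C')\geq\frac{\sqrt3}{2}\left(a^2+2a-3-\frac8a\right)>\frac{\sqrt3}{2}\times0.835\,a^2>0.7231\,a^2.\qedhere
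\]
\end{proof}

The remaining configuration is that of a thrice-punctured sphere.

\begin{lemma}\label{lem:four}
Suppose that $z(P_1,P_2)=4$. On the horosphere which $P_1$ translates by $4$, the lattice of the cusp has coarea at least $4\mu$. In particular, the cusp of waist size $w$ in this end has boundary area at least $\mu w^2/4$.
\end{lemma}

\begin{proof}
Conjugate so that $P_1=\tau_4$; then $c(P_2)=1$. The vector $4$ is primitive, since $\tau_{-4/k}P_2$ is elliptic for $k\geq2$. Complete it to a basis $(4,v)$ with $|2+\re v|\leq2$. The trace $2+v$ of $\tau_vP_2$ is not real, so it lies outside $E$. Hence $|\im v|\geq b\sqrt{1-4/a^2}=\mu$. The last assertion holds because $P_1$ translates the horosphere of waist size $w$ by at least $w$.
\end{proof}

\begin{proposition}\label{prop:par2}
Theorem~\ref{theo:core} holds in the parabolic case if $4\in\Lambda$.
\end{proposition}

\begin{proof}
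We have $a\leq6$ by Lemma~\ref{lem:pair}, and $A\geq4\mu$ by Lemma~\ref{lem:four}. Note that $\mu$ is a concave function of $a$.

\medskip
\emph{Case 1: $a\leq4.5$.}
The inequality $4\mu+\frac{\sqrt3}{2}>0.7231a^2$ holds at $a=2.69$ and at $a=4.5$, hence in between. This gives~\eqref{eq:goal}.

\medskip
Assume from now on that $a\geq4.5$, so that $m>2$. The parabolic element $P'=-\tau_{-4}P$ fixes $-1$ and has $c(P')=-1$. By the argument of fact (3), the point $-1$ does not belong to the end of $C$.

The points $1$ and $-1$ also belong to different ends. Otherwise, the maximal cusp of this end would be covered by two horoballs centered at $\pm1$ with disjoint interiors. One of them would have diameter at most $2$, so this cusp would have waist size at most $2$. This contradicts the choice of $C$, whose waist size is at least $m$.

Let $C''$ be the cusp of waist size $1$ in the end corresponding to $-1$. Since $z(P,\tau_4)=z(P',\tau_{-4})=4$, Lemma~\ref{lem:four} gives
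\begin{equation}\label{eq:three}
A+\area(\partial C')+\area(\partial C'')\geq A+\frac\mu2\geq\frac92\,\mu.
\end{equation}

\emph{Case 2: $4.5\leq a\leq5.3$.}
The inequality $\frac92\mu>0.7231a^2$ holds at both endpoints, hence in between.

\medskip
\emph{Case 3: $5.3\leq a\leq6$.}
If $A\geq24$, then $A+\frac\mu2>26.2>0.7231\times36$, and we are done by~\eqref{eq:three}. Assume that $A<24$. We enlarge $C$ beyond its maximal size and subtract the overlaps, a device used in~\cite{GMM}. Put $\rho=\mu/4\in[1.136,\frac43]$.

Let $g\in\Gamma$ with $0<|c(g)|<\rho$. The rectangle with sides $4$ and $A/4<6$ tiles $\C$ under $\Lambda$, so every point of $\C$ is within $\sqrt{13}$ of $\Lambda$. Hence, for some $\lambda\in\Lambda$, the trace $\tr g+\lambda c(g)$ of $\tau_\lambda g$ has modulus less than $\rho\sqrt{13}<\mu<b$. By~\eqref{eq:E}, this element is parabolic up to sign. Since $|4c(g)|<\mu$, Lemma~\ref{lem:pair} forces $c(g)=\pm1$.

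Let $\Xi$ be the set of fixed points of the parabolic elements $Q\in\Gamma$ with $c(Q)=1$. By~\eqref{eq:z} and Lemma~\ref{lem:pair}, distinct points of $\Xi$ are at distance at least~$2$. The bound on the density of planar disk packings then gives $|\Xi/\Lambda|\leq A/(2\sqrt3)$. If $Q$ fixes $\xi$, then $-\tau_{-4}Q$ is parabolic, fixes $\xi-2$ and has lower-left entry $-1$. So $\Xi$ is invariant under translation by $\pm2$. The isometric spheres of $Q^{\pm1}$ are the unit hemispheres centered at $\xi\mp1$, and $g$ has the same isometric sphere as $\tau_\lambda g$. Therefore, every isometric sphere of $\Gamma$ of radius greater than $1/\rho$ is a unit hemisphere centered at a point of $\Xi+1$.

Let $U$ be the set of points of $\{h>1/\rho\}$ lying outside these hemispheres. Every element of $\Gamma$ not fixing $\infty$ strictly lowers the height of the points of $U$, so $U/\Lambda$ embeds in $M$. Each hemisphere removes a volume
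\[
\int_{1/\rho}^1\pi(1-h^2)\frac{dh}{h^3}=\frac\pi2\left(\rho^2-1-2\log\rho\right)\leq\pi(\rho-1)^2.
\]
Since $A\geq16\rho$, we obtain
\[
\vol(U/\Lambda)\geq A\left(\frac{\rho^2}{2}-\frac{\pi(\rho-1)^2}{2\sqrt3}\right)\geq8\rho^3-14.52\,\rho(\rho-1)^2.
\]
Now shrink $C'$ and $C''$ to waist size $1/\rho$. By fact (2), they become disjoint from the image of $U$. By Lemma~\ref{lem:four}, each still has volume at least $1/(2\rho)$. Thus
\[
\vol(M)\geq F(\rho):=8\rho^3-14.52\,\rho(\rho-1)^2+\frac1\rho.
\]
On the other hand, $a=4\rho+4/a$, so $0.4237a^2\leq G(\rho):=0.4237\,(4\rho+0.755)^2$. We have $F(1.136)>12.3>11.9>G(1.136)$, and $F'>25>21>G'$ on $[1.136,\frac43]$. Hence $F(\rho)>G(\rho)$.
\end{proof}

\subsection{Conclusion}
Theorem~\ref{theo:core} follows from Propositions~\ref{prop:lox}, \ref{prop:par1} and~\ref{prop:par2}.

For small volumes, we need one computer-assisted input. There are exactly $14$ orientable cusped hyperbolic $3$-manifolds of volume at most $3.07$; see~\cite{GHMTY}. Using SnapPy, it is checked in~\cite[Lemma~4.2]{sab} that, apart from the figure-eight knot complement and its sister, they satisfy
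\begin{equation}\label{eq:census}
\cosh\tfrac\ell2\leq0.4103\vol(M).
\end{equation}
The two exceptions have volume $2V$, and $\cosh\frac\ell2$ equals $\frac{1+\sqrt{13}}{4}$ and $\frac{\sqrt3+\sqrt7}{4}$ respectively; see~\cite[Example~4.8]{sab}.

\begin{proof}[Proof of Theorem~\ref{theo:main}]
The values above show that the two exceptional manifolds realize the stated equalities. We claim that every other manifold satisfies
\begin{equation}\label{eq:others}
\vol(M)>0.4237\,a^2.
\end{equation}
If $a\geq2.69$, this is Theorem~\ref{theo:core}. If $a<2.69$ and $\vol(M)>3.07$, it holds because $0.4237\times2.69^2<3.07$. If $\vol(M)\leq3.07$, then \eqref{eq:census} gives $a^2\leq4\times0.4103^2\times3.07\,\vol(M)<2.07\vol(M)$.

By~\eqref{eq:others}, we have $\cosh^2\frac\ell2<0.59005\vol(M)$, and $0.59005<\frac{5+\sqrt{21}}{16V}$.
\end{proof}

\begin{corollary}\label{coro:gieseking}
Every cusped hyperbolic $3$-manifold, orientable or not, satisfies
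\[
\cosh^2\!\left(\tfrac12\sys(M)\right)\leq\frac{7+\sqrt{13}}{8V}\vol(M),
\]
and equality holds exactly for the Gieseking manifold.
\end{corollary}

\begin{proof}
We may assume that $M$ is nonorientable. Its orientation cover has twice the volume and no smaller systole, so the inequality follows from Theorem~\ref{theo:main}. Equality forces $\vol(M)=V$, which characterizes the Gieseking manifold~\cite{adams87}. Conversely, this manifold has $\cosh(\frac12\sys)=\frac{1+\sqrt{13}}{4}$; see~\cite{gen}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{coro:log}]
Since $e^\ell<a^2$ and $-\log0.4237<0.86$, the first bound follows from~\eqref{eq:others}. The two exceptional manifolds have $e^\ell<1.47\vol(M)$, so they satisfy it too.

Now let $M=N\setminus L$. We show that $a\leq1.54\sqrt{\vol(N)}+40$, and we may assume $a>40$. By Lemma~\ref{lem:pair}, the cusps of waist size $\sqrt\mu>2\pi$ are embedded and have disjoint interiors. By \cite[Theorem~1.1]{FKP}, Dehn filling along slopes of length at least $s>2\pi$ on disjoint cusps multiplies the volume by at least $(1-4\pi^2/s^2)^{3/2}$. With Theorem~\ref{theo:core}, this gives
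\[
\vol(N)\geq0.4237\,a^2\left(1-\frac{4\pi^2}{\mu}\right)^{2}\geq0.4237\,(a-40)^2,
\]
because $4\pi^2a/\mu<40$. The claim follows.
\end{proof}

\section{Systole of cusped hyperbolic $n$-manifolds}

In this section, we prove Theorem~\ref{theo:n}. Let $M=\HH^n/\Gamma$ be cusped, with $\Gamma\leqslant{\rm Isom}(\HH^n)$ and systole $\ell\geq1$. We keep the notation $R=\ell/2$ and $b=2\sinh R$. The letter $K$ denotes constants depending only on $n$.

\subsection{Disjoint cusps}
By Bieberbach's theorems, the stabilizer $\Gamma_\xi$ of a parabolic fixed point has a subgroup $\Lambda_\xi$ of pure translations whose index is at most some $j=j(n)$. We define the waist size of a horoball centered at $\xi$ using $\Lambda_\xi$. Every nontrivial element of $\Gamma_\xi$ has a nontrivial power of exponent at most $j$ in $\Lambda_\xi$. So the $\Gamma_\xi$-orbits on a horosphere of waist size $w$ are $(w/j)$-separated.

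The next lemma is a version of the Adams--Reid argument. A similar relation between the systole and the size of cusps is proved in~\cite{mem} for complex ball quotients.

\begin{lemma}\label{lem:disjoint}
Horoballs of waist size $2\sinh\frac\ell4$ with distinct centers have disjoint interiors.
\end{lemma}

\begin{proof}
Suppose that $p$ is interior to two of them, centered at $\infty$ and $0$. There are nontrivial $P\in\Lambda_\infty$ and $Q\in\Lambda_0$ which move $p$ by less than $\ell/2$. Write $P(x)=x+v$. The map $Q$ is conjugate to a translation by the unit inversion. Hence the isometric spheres of $Q$ and $Q^{-1}$ have centers $-e$ and $e$ and radius $|e|$, for some vector $e\neq0$. Replacing $P$ by its inverse if necessary, we have $|2e+v|>2|e|$.

The closed Euclidean ball of radius $|e|$ about $e+v$ is then disjoint from the one about $-e$. So $PQ$ maps it into itself as a strict contraction, and $PQ$ is loxodromic. But $d(p,PQp)<\ell$, a contradiction.
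\end{proof}

\subsection{Average overlap of a ball}

\begin{proof}[Proof of Theorem~\ref{theo:n}]
For $p\in\HH^n$, define
\[
\Phi(p)=\sum_{g\in\Gamma\setminus\{{\rm id}\}}\frac{\vol\left(B(p,R)\cap B(gp,R)\right)}{\vol B^n(R)}.
\]
This function descends to $M$. The part of $B(p,R)$ outside its other translates embeds in $M$, so
\begin{equation}\label{eq:Phi}
\vol(M)\geq(1-\Phi(p))\vol B^n(R).
\end{equation}
Only elements with $d=d(p,gp)<\ell$ contribute to $\Phi$, and they are parabolic. Thus $\Phi=\sum_\xi\Phi_\xi$, where $\Phi_\xi$ is the sum over $\Gamma_\xi\setminus\{{\rm id}\}$.

If $o$ is the midpoint of $[p,gp]$, every point $p'$ satisfies
\[
\cosh d(p',p)+\cosh d(p',gp)=2\cosh\tfrac d2\,\cosh d(p',o).
\]
So $B(p,R)\cap B(gp,R)$ lies in a ball about $o$ whose radius has hyperbolic cosine $\cosh R/\cosh\frac d2$. As $R\geq\frac12$, the term of $g$ in $\Phi(p)$ is at most $K(2\sinh\frac d2)^{1-n}$.

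Let $C_1,\dots,C_k$ be the cusps of waist size $w=\sinh\frac\ell4$, and let $M_0$ be their complement. By Lemma~\ref{lem:disjoint}, they remain embedded and disjoint when their waist size is doubled. Hence
\[
\vol(M_0)\geq\tfrac12\vol(M),\qquad\sum_i\area(\partial C_i)=(n-1)\sum_i\vol(C_i)\leq K\vol(M).
\]
Choose a horoball $H_i$ covering $C_i$, with center $\xi_i$. By unfolding,
\[
\int_{M_0}\Phi\leq\sum_i\int_{(\HH^n\setminus H_i)/\Gamma_{\xi_i}}\Phi_{\xi_i}.
\]
To estimate one of these integrals, normalize so that $H_i=\{h>1\}$. For $p=(x,h)$ and $g\in\Gamma_\infty$, we have $2\sinh\frac d2=|gx-x|/h$. Therefore
\[
\int_0^1\Phi_\infty(x,h)\,\frac{dh}{h^n}\leq K\sum_{\substack{g\in\Gamma_\infty\\0<|gx-x|<b}}|gx-x|^{1-n}\log\frac{b}{|gx-x|}.
\]
The orbit of $x$ is $(w/j)$-separated. So each dyadic range of values of $|gx-x|$ contributes at most $Kw^{1-n}\ell$ to the sum, and there are at most $K\ell$ such ranges. Integrating in $x$ and summing over the cusps, we obtain
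\[
\int_{M_0}\Phi\leq K\ell^2w^{1-n}\vol(M)\leq K\ell^2e^{-(n-1)\ell/4}\vol(M_0).
\]
Thus $\Phi(p)\leq K\ell^2e^{-(n-1)\ell/4}$ at some point $p$, and \eqref{eq:Phi} gives the main inequality.

The other assertions follow. Indeed, $\vol B^n(\ell/2)$ is comparable to $e^{(n-1)\ell/2}$ for large $\ell$, and it equals $\pi(\sinh\ell-\ell)$ for $n=3$. Bounded values of $\ell$ are covered by the Kazhdan--Margulis lower bound on $\vol(M)$.
\end{proof}

\section{The exponent and the additive constant}\label{sec:opt}

We end with an example which limits further improvements of Theorem~\ref{theo:main}.

\begin{example}
Let $M_2$ be the quotient of $\HH^3$ by the principal congruence subgroup of level $2$ of ${\rm PSL}(2,\Z[i])$. A matrix of determinant $1$ congruent to the identity modulo $2$ has trace in $2+4\Z[i]$. So $M_2$ is a manifold. The trace $2+4i$ is attained by $\tau_2Y_{2i}$, and it minimizes $|t-2|+|t+2|$ among the elements $t\neq\pm2$ of $2+4\Z[i]$. The subgroup has index $|{\rm SL}(2,\Z[i]/2)|=48$, and by Humbert's formula ${\rm PSL}(2,\Z[i])$ has covolume $\beta(2)/3$, where $\beta(2)$ is Catalan's constant. Hence
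\[
\cosh\!\left(\tfrac12\sys(M_2)\right)=1+\sqrt2,\qquad\vol(M_2)=16\beta(2)=14.655...
\]
\end{example}

For every $p\geq2.7$, the ratio $\cosh^p(\frac12\sys)/\vol$ is larger for $M_2$ than for the figure-eight knot complement. In particular, Theorem~\ref{theo:main} has no analogue with exponent $3$ and the same extremal manifold. For $p>3$, the ratio is unbounded on the congruence covers of~\cite{LL}.

The ratio $e^{\sys}/\vol$ equals $\kappa_0=1.4609...$ for the figure-eight knot complement, and $1.4511...$ for $M_2$. We do not know whether $\kappa_0$ is its maximum. If it is, the optimal additive constant in Corollary~\ref{coro:log} is $\log\kappa_0=0.379...$, and any proof must be accurate to within one percent on $M_2$. We have the following partial result.

\begin{proposition}
All but finitely many orientable cusped hyperbolic $3$-manifolds satisfy $e^{\sys(M)}\leq\kappa_0\vol(M)$.
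\end{proposition}

\begin{proof}
Since $\frac2\pi<\kappa_0$, the exceptions have bounded volume by Theorem~\ref{theo:n}. Since $\vol(M)\geq2V$, their systole is larger than that of the figure-eight knot complement. By the J{\o}rgensen--Thurston theorem~\cite[Chapter~5]{thurston}, only finitely many hyperbolic $3$-manifolds have volume bounded above and systole bounded away from zero.
\end{proof}

\end{document}
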